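\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\La{\Lambda}
\def\la{\lambda}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\case}[2]{\medskip\noindent\underline{{\bf Case #1:} #2}\par\nopagebreak\noindent}

\title{Fuglede's conjecture holds on $\Z_p^2\times\Z_q\times\Z_{q^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss and Somlai proved Fuglede's conjecture on $\Z_p^2\times\Z_q$, and together with Fallon they extended it to $\Z_p^2\times\Z_q^2$. We prove it on $\Z_p^2\times\Z_q\times\Z_{q^n}$ and on $\Z_{p^2}\times\Z_q\times\Z_{q^n}$, for all distinct primes $p,q$ and all $n$. In these groups the tiling complements of a set have a common spectrum, and the spectra of a set have a common tiling complement.
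\end{abstract}

\section{Introduction}

A bounded measurable set $\Omega\subset\R^d$ of positive measure is a \emph{tile} if some family of its translates covers almost every point exactly once. It is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{Fu} conjectured that these properties are equivalent. Tao \cite{Tao} found the first counterexample, and both implications fail for $d\ge3$ \cite{KM,FMM}. A recent preprint of Zhang \cite{Zh26} gives counterexamples in the plane. These constructions start from finite abelian groups, so it is natural to ask which finite groups satisfy the conjecture.

Let $G$ be a finite abelian group. We index its characters as $\chi_\xi$, $\xi\in G$, by means of a symmetric pairing. We put $\widehat f(\xi)=\sum_x f(x)\chi_\xi(x)$ and identify sets with their indicator functions. A nonempty set $A\subset G$ is a \emph{tile} if $A\oplus B=G$ for some $B$, called a \emph{tiling complement}. It is \emph{spectral}, with \emph{spectrum} $\La$, if $|\La|=|A|$ and $\widehat A(\la-\la')=0$ for all distinct $\la,\la'\in\La$. In that case $A$ is also a spectrum of $\La$, and $(A,\La)$ is called a \emph{spectral pair}. Fuglede's conjecture holds on $G$ if its tiles and its spectral sets are the same. This property passes to subgroups.

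Among cyclic groups, the conjecture was proved for the orders $pq^n$ \cite{MK} and $p^2q^n$ \cite{KMSV}. Recent preprints treat all orders $p^aq^b$ (Song and Wang \cite{SW}) and all square-free orders (Tan and Zhang \cite{TZ}).

Less is known in rank two. Iosevich, Mayeli and Pakianathan \cite{IMP} settled $\Z_q^2$, Shi \cite{Shi} settled $\Z_q\times\Z_{q^2}$, and Zhang \cite{Zh21} settled $\Z_q\times\Z_{q^n}$. For two primes, Kiss and Somlai \cite{KS} proved the conjecture on $\Z_p^2\times\Z_q$, and Fallon, Kiss and Somlai \cite{FKS} proved it on $\Z_p^2\times\Z_q^2$. Our main theorem contains these five results.

\begin{Thm}\label{main}
Let $p$ and $q$ be distinct primes, let $n\ge1$, and let $P$ be a group of order $p^2$. Then Fuglede's conjecture holds on $G=P\times\Z_q\times\Z_{q^n}$. In particular, it holds on $\Z_p^2\times\Z_{q^n}$.
\end{Thm}

We prove a stronger statement. Call $U\subset G$ a \emph{witness} for $A$ if
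\[
|U|\,|A|\ge|G|\qquad\text{and}\qquad \widehat A\ \text{ has no zero on }U-U .
\]
This is the condition used by Lagarias and Szab\'o \cite{LS} to produce universal spectra. If $A\oplus B=G$, then $\widehat A\,\widehat B$ vanishes outside $0$. The characters indexed by $U$ are then orthogonal on $B$, and there are at least $|B|$ of them. If $\La$ is a spectrum of $A$, then the sum $\La+U$ is direct and has at least $|G|$ elements. Thus \emph{a witness for $A$ is a spectrum of every tiling complement of $A$, and a tiling complement of every spectrum of $A$}. Both relations are symmetric, so Theorem~\ref{main} follows from the next result.

\begin{Thm}\label{wit}
In the group $G$ of Theorem~\ref{main}, every tile and every spectral set has a witness.
\end{Thm}

The main case is that of sets whose size is divisible by $p$ but not by $p^2$. We bound the size of such a set from below in terms of the zeros of two functions on the Sylow $q$-subgroup. Several ingredients have precedents. Our digit sets are versions of those of Coven and Meyerowitz \cite{CM} and {\L}aba \cite{La}, and Zhang \cite{Zh21} sorted the zeros on $\Z_q\times\Z_{q^n}$ by level. Reducing the projection to one Sylow subgroup modulo the other prime is an idea from \cite{FKS}. Commuting projections, as in Lemma~\ref{trace}, also occur in \cite{SW}. The proofs below do not rely on any of these papers.

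We do not settle the conjecture on $\Z_{pq}\times\Z_{p^aq^b}$ for all $a$ and $b$, which would contain both Theorem~\ref{main} and the theorem of \cite{SW}.

\section{Characters of \texorpdfstring{$P\times\Z_q\times\Z_{q^n}$}{the group}}

Throughout, $Q=\Z_q\times\Z_{q^n}$ and $G=P\times Q$. On $Q$ we use the pairing
\[
\chi_{(w',y')}(w,y)=\exp\big(2\pi i\,(ww'/q+yy'/q^n)\big),
\]
and on $G$ its product with a pairing on $P$. We write $f(X)=\sum_{x\in X}f(x)$, and $K^\perp$ denotes the annihilator in $Q$ of a subgroup $K\le Q$.

Two elements are \emph{equivalent} if they generate the same subgroup. The equivalence classes of $G$ are the products of a class of $P$ and a class of $Q$. By Galois conjugation, the zero set of $\widehat A$ is a union of classes for every $A\subset G$. With $\zeta=e^{2\pi i/q^n}$ we also have
\begin{equation}\label{modp}
\widehat A(u,v)=0\quad\Longrightarrow\quad \widehat A(0,v)\in p\,\Z[\zeta].
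\end{equation}
Indeed, let $u$ have order $p^s>1$. Then $\widehat A(u,v)=F(e^{2\pi i/p^s})$ for a polynomial $F$ over $\Z[\zeta]$ with $F(1)=\widehat A(0,v)$. The cyclotomic polynomial $\Phi_{p^s}$ is monic and irreducible over $\Q(\zeta)$, so it divides $F$ over $\Z[\zeta]$, and $\Phi_{p^s}(1)=p$.

\medskip
\noindent{\bf\underline{Levels:}}
Put $\psi_{j,c}=(c,q^{n-j})\in Q$. The nonzero classes of $Q$ are represented by $\psi_{0,1}=(1,0)$ and by the $\psi_{j,c}$ with $1\le j\le n$ and $c\in\Z_q$. We call $j$ the \emph{level} of the class, and we call the class \emph{principal} if $c=0$. For $0\le j\le n$ let
\[
K_j=\Z_q\times q^j\Z_{q^n},\qquad\text{so that}\qquad K_j^\perp=\langle\psi_{j,0}\rangle .
\]
If $v$ has level greater than $j$, then $K_j^\perp\le\langle qv\rangle$, so $v+K_j^\perp$ lies in the class of $v$. If $X$ is a union of $K_j$-cosets, then $\widehat{f1_X}(v)$ is a linear combination of the values of $\widehat f$ on $v+K_j^\perp$. For such $v$ and $X$, the set $A_X=A\cap(P\times X)$ therefore satisfies
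\begin{equation}\label{restr}
\widehat A(u,v)=0\quad\Longrightarrow\quad \widehat{A_X}(u,v)=0 .
\end{equation}

For $0\ne x\in Q$ let $[x]=\{0,x,\dots,(q-1)x\}$. Its Fourier transform vanishes at $v$ exactly when $\chi_v(x)$ has order $q$. For $1\le j,k\le n$ and $0\ne c\in\Z_q$ put
\[
e_j=(0,q^{j-1}),\qquad e_{k,c}=(-c^{-1},q^{k-1}).
\]
Evaluating the characters gives the following.
\begin{itemize}
\item The transform of $[e_j]$ vanishes on level $j$ and nowhere else.
\item The transform of $[(1,0)]$ vanishes on all non-principal classes.
\item The transform of $[e_{k,c}]$ vanishes on the non-principal classes of level less than $k$, and on all classes of level $k$ except that of $\psi_{k,c}$.
\end{itemize}

\noindent{\bf\underline{Regular families:}}
For $I\subset\{1,\dots,n\}$ let $I^c$ be its complement in $\{1,\dots,n\}$, and put $E(I)=\sum_{j\in I^c}[e_j]$. This sum is direct, and every nonzero element of $E(I)-E(I)$ is equivalent to some $e_j$ with $j\in I^c$. A \emph{regular family} is a union of classes of one of the following two kinds. Each comes with a \emph{rank} and an \emph{associated set}.
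\begin{itemize}
\item $\cR(I)$ consists of the principal classes of the levels in $I$. Its rank is $|I|$, and its associated set is $T(I)=[(1,0)]+E(I)$.
\item Let $k\in I^c\cup\{0\}$ and $c\ne0$. Then $\cR(I;k,c)$ consists of the principal classes of the levels $j\in I$ with $j<k$, the class of $\psi_{k,c}$, and all classes of the levels $j\in I$ with $j>k$. Its rank is $|I|+1$. Its associated set $T(I;k,c)$ is $E(I)$ if $k=0$. If $k\ge1$, it is obtained from $E(I)$ by replacing the summand $[e_k]$ with $[e_{k,c}]$.
\end{itemize}
By the list above, the set $T$ associated with a regular family $\cR$ of rank $r$ satisfies
\begin{equation}\label{T}
0\in T,\qquad |T|=|Q|/q^r,\qquad \widehat T=0\ \text{ outside }\cR\cup\{0\}.
\end{equation}

For a union $Z$ of nonzero classes of $Q$, let $\rk Z$ be the largest rank of a regular family contained in $Z$. Put $I(Z)=\{1\le j\le n:\psi_{j,0}\in Z\}$. Then $\rk Z$ is $|I(Z)|$ or $|I(Z)|+1$. The second value occurs exactly when $Z$ contains some $\cR(I(Z);k,c)$.

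\begin{lem}\label{dich}
Let $Z$ be a union of nonzero classes of $Q$, and let $Z^c$ be the union of the other nonzero classes. Then $\rk Z+\rk Z^c\ge n+1$. Moreover, there is $S\subset Q$ with $|S|\ge q^{n+1-\rk Z}$ and $(S-S)\cap Z=\emptyset$.
\end{lem}

\begin{proof}
Let $I=I(Z)$ and $S_0=\sum_{j\in I^c}[\psi_{j,0}]$. Let $k$ be the largest level that meets both $Z$ and $Z^c$, and choose $c\ne0$ so that exactly one of $\psi_{k,0}$ and $\psi_{k,c}$ lies in $Z$. If there is no such level, put $k=0$ and $c=1$.

If $\psi_{k,c}\in Z$, then $Z\supset\cR(I;k,c)$ and $Z^c\supset\cR(I^c)$, and we take $S=S_0$. Otherwise $Z\supset\cR(I)$ and $Z^c\supset\cR(I^c;k,c)$, and we take $S=S_0+[\psi_{k,c}]$. In a difference of two elements of $S$, consider the nonzero summand of highest level. It shows that the sum defining $S$ is direct, and that the nonzero differences lie in $\cR(I^c)$ and in $\cR(I^c;k,c)$, respectively.
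\end{proof}

\noindent{\bf\underline{Projections:}}
The \emph{projection} of $A\subset G$ is the function $a(v)=|A\cap(P\times\{v\})|$ on $Q$. It satisfies $\widehat a(v)=\widehat A(0,v)$.

\begin{lem}\label{proj}
Let $\cR$ be a regular family of rank $r$ with associated set $T$. The mean value of $a*T$ is $|A|/q^r$, and the following hold.
\begin{enumerate}
\item[(a)] If $\widehat a=0$ on $\cR$, then $a*T$ is constant. In particular, $q^r$ divides $|A|$.
\item[(b)] If for every $v\in\cR$ there is $u\in P$ with $\widehat A(u,v)=0$, then $q^r(a*T)\equiv|A|\pmod p$ at every point.
\end{enumerate}
\end{lem}

\begin{proof}
The mean value is given by \eqref{T}. By \eqref{T} and Fourier inversion,
\[
|T|\big(q^r(a*T)(x)-|A|\big)=\sum_{v\in\cR}\widehat a(v)\widehat T(v)\overline{\chi_v(x)} .
\]
In (a) the right side is zero. In (b) it lies in $p\Z[\zeta]\cap\Z=p\Z$ by \eqref{modp}, and $p\nmid|T|$.
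\end{proof}

Call $u\in P\setminus\{0\}$ \emph{admissible} for $A$ if $\widehat A(u,0)\ne0$. If no element is admissible, then all $Q$-cosets contain the same number of points of $A$. So an admissible element exists whenever $p^2\nmid|A|$.

Assume now that $p$ divides $|A|$ and that $u$ is admissible. Define
\[
g(v)=\sum_{x:\,(x,v)\in A}\chi_u(x),\qquad
Z(A,u)=\{v\in Q:\widehat a(v)\,\widehat g(v)=0\}.
\]
Since $\widehat g(v)=\widehat A(u,v)$, the set $Z(A,u)$ is a union of nonzero classes. In the next three statements, $\cR\subset Z(A,u)$ is a regular family of rank $r$ with associated set $T$, and
\[
\alpha=a*T,\qquad \gamma=g*T .
\]
We have $|\gamma|\le\alpha$ pointwise and $\gamma(Q)\ne0$. The values of $\alpha$ are multiples of $p$ by Lemma~\ref{proj}(b). By \eqref{T}, on each nonzero class one of $\widehat\alpha$ and $\widehat\gamma$ vanishes identically.

\begin{lem}\label{desc}
Let $C\le Q$ be cyclic. Then there is a coset $X$ of $C^\perp$ such that $\gamma(X)\ne0$ and the mean value of $\alpha$ on $X$ is at most $|A|/q^r$.
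\end{lem}

\begin{proof}
We use induction on $|C|$. For $C=\{0\}$ take $X=Q$. Otherwise let $X'$ be the coset obtained for $qC$. The set $C\setminus qC$ is a single class, so $\widehat\alpha$ or $\widehat\gamma$ vanishes on it. Hence $\alpha$ or $\gamma$ has equal sums on the $q$ cosets of $C^\perp$ inside $X'$. If $\alpha$ does, choose a coset on which the sum of $\gamma$ is nonzero. If $\gamma$ does, choose a coset on which the sum of $\alpha$ is least.
\end{proof}

\begin{lem}\label{energy}
Let $X$ be a coset of a subgroup $K\le Q$. Suppose that $\gamma(X)\ne0$, that $\alpha\le p$ on $X$, and that $\widehat{\alpha1_X}\cdot\widehat{\gamma1_X}=0$ outside $K^\perp$. Then the mean value of $\alpha$ on $X$ is $p$.
\end{lem}

\begin{proof}
At each point of $X$ where $\gamma\ne0$ we have $\alpha=p$. Parseval's identity gives
\[
p\,\gamma(X)=\sum_{x\in X}\gamma(x)\alpha(x)
=\frac1{|Q|}\sum_{v\in K^\perp}\widehat{\gamma1_X}(v)\,\overline{\widehat{\alpha1_X}(v)}
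=\frac{\gamma(X)\,\alpha(X)}{|K|}.\qedhere
\]
\end{proof}

\begin{cor}\label{bound}
We have $|A|\ge pq^r$ in each of the following situations.
\begin{enumerate}
\item[(a)] $\widehat\alpha$ is supported in a cyclic subgroup. This is always so if $\cR=\cR(I)$.
\item[(b)] $\alpha\le p$ everywhere.
\end{enumerate}
In situation (a) there is a point $x$ with $0<\alpha(x)\le|A|/q^r$.
\end{cor}

\begin{proof}
In (a), apply Lemma~\ref{desc} to that cyclic subgroup. On the resulting coset $\alpha$ is constant, and its value is a nonzero multiple of $p$. In (b), apply Lemma~\ref{energy} with $X=Q$.
\end{proof}

\begin{lem}\label{red}
A nonempty set $A\subset G$ has a witness if $p\nmid|A|$ or if $p^2\mid|A|$. If $p\mid|A|$, it also has a witness whenever some admissible $u$ satisfies
\begin{equation}\label{goal}
p\,q^{\rk Z(A,u)}\le|A| .
\end{equation}
\end{lem}

\begin{proof}
In each case we choose a union $Z$ of nonzero classes and take $S$ from Lemma~\ref{dich}.

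If $p\nmid|A|$, let $Z$ consist of all $v$ such that $\widehat A(u,v)=0$ for some $u\in P$. By \eqref{modp}, $0\notin Z$. Take a regular family of largest rank in $Z$. By Lemma~\ref{proj}(b) the function $a*T$ is nowhere zero, so $|A|\ge q^{\rk Z}$. Thus $P\times S$ is a witness.

If $p^2\mid|A|$, let $Z$ be the zero set of $\widehat a$. By Lemma~\ref{proj}(a), $p^2q^{\rk Z}$ divides $|A|$. Thus $\{0\}\times S$ is a witness.

If \eqref{goal} holds, let $Z=Z(A,u)$. The nonzero differences of $\{0,u,\dots,(p-1)u\}$ are equivalent to $u$. Thus $\{0,u,\dots,(p-1)u\}\times S$ is a witness.
\end{proof}

\section{Tile-Spectral}

We first prove \eqref{goal} for sets whose projection has as many zeros as their size permits. This will be used in both directions of the conjecture.

\begin{prop}\label{tight}
Let $|A|=pq^t$, and suppose that the zero set of $\widehat a$ has rank at least $t$. Then $\rk Z(A,u)\le t$ for every admissible $u$.
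\end{prop}

\begin{proof}
Put $Z=Z(A,u)$ and $I=I(Z)$, and suppose that $\rk Z>t$. Corollary~\ref{bound}(a) gives $|I|\le t$. Hence $|I|=t$, and $Z$ contains some $\cR(I;k,c)$. In each case below we find a regular family of rank $t+1$ in $Z$ to which Corollary~\ref{bound} applies. This gives $|A|\ge pq^{t+1}$, a contradiction.

Let $J=\{1\le j\le n:\widehat a(\psi_{j,0})=0\}$. Then $J\subset I$ and $|J|\ge t-1$.

\case{1}{$J=I$}
Let $T=T(I;k,c)$. The transform of $T*[(1,0)]$ is supported in $\cR(I)\cup\{0\}$, and $\widehat a=0$ on $\cR(I)$. So $a*T*[(1,0)]$ is constant, and its mean value is $p$. Thus $a*T\le p$, and Corollary~\ref{bound}(b) applies to $\cR(I;k,c)$.

\medskip
In the remaining cases $J=I\setminus\{h\}$ for some $h\in I$, and $\widehat a$ vanishes on some $\cR(J;l,d)$. Note that $k\ne h$.

\case{2}{$l>h$}
The family $\cR(I;l,d)$ consists of $\cR(J;l,d)$ and the class of $\psi_{h,0}$, so it lies in $Z$. Since $\widehat a$ vanishes on the levels $j\in I$ with $j>l$, the transform of $a*T(I;l,d)$ is supported in $\langle\psi_{l,d}\rangle$. Corollary~\ref{bound}(a) applies.

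\case{3}{$l\le h<k$}
Now $\widehat a$ vanishes on the levels $j\in I$ with $j>k$. So the transform of $a*T(I;k,c)$ is supported in $\langle\psi_{k,c}\rangle$, and Corollary~\ref{bound}(a) applies.

\case{4}{$l<h$ and $k<h$}
Since $h>k$, the whole of level $h$ lies in $Z$. The family $\cR(I;l,d)$ consists of this level and $\cR(J;l,d)$, so it lies in $Z$. We have $T(I;l,d)\subset T(J;l,d)$, and $a*T(J;l,d)=p$ by Lemma~\ref{proj}(a). Corollary~\ref{bound}(b) applies to $\cR(I;l,d)$.

\case{5}{$k<h=l$}
Let $T=T(I;k,c)$. The transform of $T*[e_{h,d}]$ is supported in $\cR(J;h,d)\cup\{0\}$. As in Case~1 we get $a*T*[e_{h,d}]=p$, and Corollary~\ref{bound}(b) applies to $\cR(I;k,c)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{wit} for tiles.}

Let $A\oplus B=G$. By Lemma~\ref{red} we may assume that $|A|=pq^t$, so that $|B|=pq^{n+1-t}$. Let $Z$ be the zero set of $\widehat a$. The transform of the projection of $B$ vanishes on $Z^c$, so Lemma~\ref{proj}(a) gives $\rk Z^c\le n+1-t$. By Lemma~\ref{dich}, $\rk Z\ge t$. Proposition~\ref{tight} now gives \eqref{goal}, and so $A$ has a witness. \qed

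\section{Spectral-Tile}

Let $(A,\La)$ be a spectral pair in $G$ with $|A|=|\La|=m$. Let $a$ and $b$ be the projections of $A$ and $\La$.

\begin{lem}\label{trace}
Let $0\le j\le n$. If $X\subset Q$ is a union of $K_j$-cosets and $Y\subset Q$ is a union of $K_{n-j}$-cosets, then $m$ divides $a(X)\,b(Y)$.
\end{lem}

\begin{proof}
Multiplication by the indicator function of $A_X$ is an idempotent operator on $\ell^2(A)$. In the orthonormal basis $(\chi_\la/\sqrt m)_{\la\in\La}$ its entries are $\widehat{A_X}(\la-\la')/m$. If exactly one of $\la,\la'$ lies in $P\times Y$, then the $Q$-coordinate of $\la-\la'$ is outside $K_{n-j}$, so its level is greater than $j$. By \eqref{restr} the corresponding entry is zero. Hence the diagonal block indexed by $\La\cap(P\times Y)$ is idempotent, and its trace $a(X)b(Y)/m$ is an integer.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{wit} for spectral sets.}

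It suffices to find a witness for one of $A$ and $\La$. The other set is then a tile, so it has a witness by Section~3. Suppose that neither has a witness. By Lemma~\ref{red}, $p\mid m$ and $p^2\nmid m$. Choose $u$ admissible for $A$ and $u'$ admissible for $\La$, and put
\[
Z=Z(A,u),\qquad Z'=Z(\La,u'),\qquad I=I(Z),\qquad I'=\{1\le j\le n:e_j\in Z'\}.
\]
Since $e_j=\psi_{n+1-j,0}$, we have $I(Z')=n+1-I'$. Thus exchanging $A$ and $\La$ replaces $(I,I')$ with $(n+1-I',\,n+1-I)$.

Corollary~\ref{bound}(a) and the failure of \eqref{goal} give
\[
pq^{|I|}\le m<pq^{\rk Z}\le pq^{|I|+1},
\]
and the same holds for $Z'$ and $I'$. Hence, for some $s$, $k$ and $c$,
\begin{equation}\label{size}
|I|=|I'|=s,\qquad m<pq^{s+1},\qquad Z\supset\cR(I;k,c).
\end{equation}

Partition $P$ into $p$ translates of $\{0,u',\dots,(p-1)u'\}$. Take two distinct points of $A$ whose $P$-coordinates lie in the same translate. Their difference $(x,v)$ is a zero of $\widehat\La$, and $x$ is zero or equivalent to $u'$. So $v\in Z'$, and in particular $v\ne0$. Therefore $a=1_{A_1}+\dots+1_{A_p}$ for sets $A_i\subset Q$ whose nonzero differences lie in $Z'$. By the definition of $I'$,
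\begin{equation}\label{pack}
\text{each sum }A_i+E(I')\text{ is direct,}\qquad\text{and so}\qquad a*E(I')\le p .
\end{equation}

We write $I_{>j}=\{i\in I:i>j\}$, and similarly $I_{\le j}$. At least one of the following three cases occurs.

\case{1}{$|I_{>j}|<|I'_{>j}|$ for some $j$}
Apply Corollary~\ref{bound}(a) to $\cR(I_{\le j})$, and let $X=x-T(I_{\le j})$ for the point $x$ obtained there. Then $X$ is a union of $K_j$-cosets, and $a(X)$ is a positive multiple of $p$ with $a(X)\le m/q^{|I_{\le j}|}$. The same argument for $\La$, using the levels up to $n-j$, gives a union $Y$ of $K_{n-j}$-cosets such that $b(Y)$ is a positive multiple of $p$ and $b(Y)\le m/q^{|I'_{>j}|}$.

By Lemma~\ref{trace}, $a(X)b(Y)/m$ is a positive integer. It is divisible by $p$ because $p^2\nmid m$. Since $|I_{\le j}|+|I'_{>j}|\ge s+1$, we get
\[
p\le\frac{a(X)\,b(Y)}{m}\le\frac{m}{q^{s+1}},
\]
which contradicts \eqref{size}.

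\case{2}{$|I_{>j}|>|I'_{>j}|$ for some $j$}
The condition is equivalent to $|I'_{\le j}|>|I_{\le j}|$. It is therefore preserved if we exchange $A$ and $\La$ and replace $j$ with $n-j$. By Lemma~\ref{trace}, either $p\mid a(X)$ for every $K_j$-coset $X$, or $p\mid b(Y)$ for every $K_{n-j}$-coset $Y$. By symmetry we may assume the former.

Since $g(Q)\ne0$, some $K_j$-coset $X$ has $g(X)\ne0$. Let
\[
M=A_X+\big(\{0\}\times([e_1]+\dots+[e_j])\big).
\]
This set contains one translate of $A_X$ over each $K_j$-coset. Its size is divisible by $p$, and $u$ is admissible for it. The set $Z(M,u)$ contains the whole of the levels $1,\dots,j$. By \eqref{restr}, it also contains every class of $Z$ of level greater than $j$. Put
\[
J=\{1,\dots,j\}\cup I_{>j},\qquad J'=\{1,\dots,j\}\cup I'_{>j},\qquad t=|J| .
\]
Then $\cR(J)\subset Z(M,u)$, so $|M|\ge pq^t$ by Corollary~\ref{bound}(a).

Let $\mu$ be the projection of $M$. Since $E(J')\subset E(I')\cap K_j$, it follows from \eqref{pack} that $\mu*E(J')\le p$. Summing over $Q$ gives $|M|\le pq^{|J'|+1}\le pq^t$. So equality holds throughout:
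\[
|M|=pq^t,\qquad |J'|+1=t,\qquad \mu*E(J')=p .
\]
The transform of $E(J')$ has no zero on $\cR(J';0,1)$. Hence $\widehat\mu$ vanishes on this family, which has rank $t$. Proposition~\ref{tight} gives $\rk Z(M,u)\le t$.

On the other hand, we have just seen that level $0$ lies in $Z(M,u)$. So by \eqref{size}, $Z(M,u)$ contains $\cR(J;0,1)$ if $k\le j$, and it contains $\cR(J;k,c)$ if $k>j$. Both families have rank $t+1$, a contradiction.

\case{3}{$I=I'$}
Let $T=T(I;k,c)$, $\alpha=a*T$ and $\gamma=g*T$. By \eqref{size}, the mean value $m/q^{s+1}$ of $\alpha$ is less than $p$. If $k=0$, then $T=E(I')$, so $\alpha\le p$ by \eqref{pack}. This contradicts Corollary~\ref{bound}(b). Hence $k\ge1$.

By Lemma~\ref{desc} there is a $K_{k-1}$-coset $X$ with $\gamma(X)\ne0$ on which the mean value of $\alpha$ is less than $p$. We check the other two hypotheses of Lemma~\ref{energy} for $X$.

First let $v\notin K_{k-1}^\perp$. If its level is at least $k$, then $v+K_{k-1}^\perp$ lies in one class. If its level is less than $k$, then this coset consists of non-principal elements of level less than $k$, where $\widehat T=0$. In both situations $\widehat\alpha$ or $\widehat\gamma$ vanishes on all of $v+K_{k-1}^\perp$. Hence $\widehat{\alpha1_X}(v)\,\widehat{\gamma1_X}(v)=0$.

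It remains to show that $\alpha\le p$ on $X$. Let $L=\langle e_{k,c}\rangle=\langle\psi_{k,c}\rangle^\perp$. Call the cosets of $L$ \emph{lines}, and the cosets of $qL=\langle(0,q^k)\rangle$ \emph{cells}. Then $X$ consists of $q$ lines, and each line consists of $q$ cells. Write
\[
T=T^-+[e_{k,c}]+T^+,
\]
where $T^-$ and $T^+$ collect the summands $[e_j]$ with $j<k$ and $j>k$, respectively. Put $B_i=A_i+T^-$. For a line $\ell$, let $N(\ell)$ be the number of pairs $(i,D)$ such that $D$ is a cell in $\ell$ that meets $B_i$. We make three observations.
\begin{enumerate}
\item[(i)] \emph{We have $\alpha(x)\le N(\ell)$ for all $x\in\ell$.} Indeed, $\alpha(x)=\sum_i|B_i\cap(x-[e_{k,c}]-T^+)|$. Since $T^+\subset qL$, the set $x-[e_{k,c}]-T^+$ consists of one translate of $-T^+$ in each cell of $\ell$. By \eqref{pack}, such a translate contains at most one point of $B_i$.

\item[(ii)] \emph{We have $\sum_{\ell\subset X}N(\ell)\le pq$.} Suppose that two points of $B_i\cap X$ have the same $\Z_q$-coordinate and lie in different cells. Their difference is equivalent to $e_k$. The corresponding points of $A_i$ then differ by an element equivalent to some $e_j$ with $j\le k$ and $j\notin I$. This is impossible because $I=I'$. So each $B_i$ meets at most $q$ cells of $X$.

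\item[(iii)] \emph{We have $N(\ell)\ge p$ for every line $\ell\subset X$.} One of $\widehat\alpha$ and $\widehat\gamma$ vanishes on the class of $\psi_{k,c}$, so $\alpha$ or $\gamma$ has equal sums on the $q$ lines of $X$. Since $\gamma(X)\ne0$ and $|\gamma|\le\alpha$, every such line contains a point where $\alpha$ is positive. There $\alpha\ge p$, and (i) applies.
\end{enumerate}
By (ii) and (iii), $N(\ell)=p$ for every line $\ell\subset X$. By (i), $\alpha\le p$ on $X$. Lemma~\ref{energy} now shows that the mean value of $\alpha$ on $X$ equals $p$, contrary to the choice of $X$.

\medskip
This completes the proof of Theorem~\ref{wit}, and hence of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CM} E.~M. Coven and A.~Meyerowitz, Tiling the integers with translates of one finite set, \emph{J. Algebra} 212 (1999), 161--174.

\bibitem{FKS} T.~Fallon, G.~Kiss and G.~Somlai, Spectral sets and tiles in $\Z_p^2\times\Z_q^2$, arXiv:2105.10575.

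\bibitem{FMM} B.~Farkas, M.~Matolcsi and P.~M\'ora, On Fuglede's conjecture and the existence of universal spectra, \emph{J. Fourier Anal. Appl.} 12 (2006), 483--494.

\bibitem{Fu} B.~Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, \emph{J. Funct. Anal.} 16 (1974), 101--121.

\bibitem{IMP} A.~Iosevich, A.~Mayeli and J.~Pakianathan, The Fuglede conjecture holds in $\Z_p\times\Z_p$, arXiv:1505.00883.

\bibitem{KMSV} G.~Kiss, R.~D. Malikiosis, G.~Somlai and M.~Vizer, On the discrete Fuglede and Pompeiu problems, arXiv:1807.02844.

\bibitem{KS} G.~Kiss and G.~Somlai, Fuglede's conjecture holds on $\Z_p^2\times\Z_q$, arXiv:1912.07114.

\bibitem{KM} M.~N. Kolountzakis and M.~Matolcsi, Complex Hadamard matrices and the spectral set conjecture, \emph{Collect. Math.} Vol. Extra (2006), 281--291.

\bibitem{La} I.~{\L}aba, The spectral set conjecture and multiplicative properties of roots of polynomials, \emph{J. London Math. Soc.} 65 (2002), 661--671.

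\bibitem{LS} J.~C. Lagarias and S.~Szab\'o, Universal spectra and Tijdeman's conjecture on factorization of cyclic groups, \emph{J. Fourier Anal. Appl.} 7 (2001), 63--70.

\bibitem{MK} R.~D. Malikiosis and M.~N. Kolountzakis, Fuglede's conjecture on cyclic groups of order $p^nq$, arXiv:1612.01328.

\bibitem{Shi} R.~Shi, Equi-distributed property and spectral set conjecture on $\Z_{p^2}\times\Z_p$, arXiv:1906.11717.

\bibitem{SW} Z.-J. Song and W.-J. Wang, Fuglede's conjecture holds on $\Z_{p^aq^b}$, arXiv:2611.38476.

\bibitem{TZ} H.~Tan and Y.~Zhang, Fuglede's conjecture for cyclic groups of square-free order, arXiv:2610.02218.

\bibitem{Tao} T.~Tao, Fuglede's conjecture is false in 5 and higher dimensions, \emph{Math. Res. Lett.} 11 (2004), 251--258.

\bibitem{Zh21} T.~Zhang, Fuglede's conjecture holds in $\Z_p\times\Z_{p^n}$, arXiv:2109.08400.

\bibitem{Zh26} T.~Zhang, Both directions of Fuglede's conjecture fail in dimension two, arXiv:2607.15632.

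\end{thebibliography}

\end{document}
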